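\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\newcommand{\spoint}{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1.} }
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lv}{\Lambda^{\vee}}
\newcommand{\lv}{\lambda^{\vee}}
\newcommand{\mv}{\mu^{\vee}}
\newcommand{\nv}{\nu^{\vee}}
\newcommand{\xv}{\xi^{\vee}}
\newcommand{\av}{a^{\vee}}
\newcommand{\bv}{b^{\vee}}
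\newcommand{\rv}{\rho^{\vee}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[The Casselman--Shalika formula for loop groups]{An Elementary Proof of the Casselman--Shalika Formula for $p$-adic Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patnaik's formula for the unramified Whittaker function of a $p$-adic loop group, based on a description of the orbits of a simple root subgroup. The same argument proves the finiteness theorem and the affine Gindikin--Karpelevich formula, which the original proof takes as inputs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\spoint Casselman and Shalika \cite{cs} expressed the unramified Whittaker function of a reductive $p$-adic group through the characters of the dual group. Patnaik \cite{pat} defined a Whittaker function $\W$ for affine Kac--Moody groups and obtained the following analogue, which we reprove in this note.

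\begin{nthm}[see Theorem \ref{main}]
Let $G$ be an untwisted affine Kac--Moody group over a non-archimedean local field with residue field of size $q$. Assume that the underlying finite root system is simply-laced, with exponents $m_1,\dots,m_\ell$. For every dominant coweight $\lv$,
\begin{equation}\label{cs}
\W(\pi^{\lv})=q^{\la\rho,\lv\ra}\,\mf m\prod_{\av\in R_+^\vee}(1-q^{-1}e^{-\av})^{m(\av)}\;\chi_{\lv}.
\end{equation}
Here $\chi_{\lv}$ is the Weyl--Kac character for the dual group, $m(\av)$ is the multiplicity of the coroot $\av$, and, with $\cc$ the minimal positive imaginary coroot,
\begin{equation}\label{m}
\mf m=\prod_{i=1}^{\ell}\prod_{j=1}^{\infty}\frac{1-q^{-m_i}e^{-j\cc}}{1-q^{-m_i-1}e^{-j\cc}}.
\end{equation}
\end{nthm}

The 2014 arXiv text of \cite{pat} prints the reciprocal of (\ref{m}), following the arXiv text of \cite{bgkp}. This is a misprint. The factor $\mf m$ enters the proof in \cite{pat} only as the correction factor in the Gindikin--Karpelevich formula. That factor is (\ref{m}), as found in \cite{bfk} and as we prove in Appendix \ref{app}.\footnote{Also, the multiplicities are left implicit in the introduction of \cite{pat}, and the factor $q^{\la\rho,\lv\ra}$ is missing from the restatement in its \S7.}

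\spoint The proof in \cite{pat} starts from the finiteness and approximation theorems of \cite{bgkp}. It uses intertwining and averaging operators to write $\W$ as an infinite sum of Demazure--Lusztig operators $T_w$. A lemma of Cherednik \cite[Lemma 2.19]{cm} gives a meaning to $\sum_wT_w$, and the left and right symmetries of this sum determine it up to a factor. The factor is read off from the Gindikin--Karpelevich formula. In \cite{bgkp} that formula is deduced from the computation of the affine spherical function \cite{bkp} and the Macdonald--Cherednik constant term identity \cite{cher,mac}.

Patnaik and Pusk\'as \cite{pp} gave a second proof, which covers metaplectic Kac--Moody groups. It keeps the intertwiners and quotes H\'ebert's finiteness theorem \cite{heb}. It proves a convergence theorem for $\sum_wT_w$ (see also \cite{bgr}), and finds $\mf m$ by comparison with a second, spherical, symmetrizer.

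\spoint Our proof uses one fact about the set $X=K\backslash KU^-$ over which $\W$ is summed. This set has a partition $X=\bigsqcup_{w\in W}X_w$. Each orbit of a simple root subgroup meets exactly two of the parts, and it meets the one with longer index in a single residue disc of the projective line (Lemma \ref{orbit}). The argument then has three steps.

\begin{enumerate}
\item Counting points along the orbits shows that $X_w$, suitably weighted, has mass $q^{-\ell(w)}$. The finiteness theorem follows at once.
\item Summing a character along the same orbits shows that $X_w$ contributes $T_w(e^{\lv})$ to the Whittaker sum.
\item Expand the $T_w$ in the signed, $\rho$-shifted action of $W$. The first column of the resulting matrix adds up to the Gindikin--Karpelevich sum $\G$. One linear relation, (\ref{rel}), carries both the convergence and the value of this sum to every other column.
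\end{enumerate}
Thus $q^{-\la\rho,\lv\ra}\W(\pi^{\lv})$ is $\G$ times the Weyl--Kac numerator. If one quotes the value of $\G$, as \cite{pat} does, this ends the proof. In Appendix \ref{app} we compute $\G$ by inverting the same matrix.

Intertwining operators, the approximation theorem, spherical functions and Cherednik's lemma are not used, and the braid relations for the $T_w$ come out of the proof. We assume the standard structure theory recalled in \S\ref{sec-not} and the Weyl--Kac formula. From these we prove (\ref{cs}) with $\mf m$ given as an explicit constant term. The Macdonald--Cherednik identity is quoted only in \S\ref{prod}, to factor this constant term as in (\ref{m}). That factorization is equivalent to the identity.

\tpoint{Sources of the ideas} The partition of $X$ and the inequality in Corollary \ref{finite} are from \cite[\S3]{bgkp}, where the inequality is derived from a result of Joseph. Other proofs of finiteness are in \cite{heb,ali}. In finite type, our mass formula reflects Harish-Chandra's formula for the invariant measure on the flag variety (cf.\ \cite[Appendix A]{pat}).

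The statement of step (2) is due to Brubaker, Bump and Licata \cite{bbl} in finite type and to Patnaik \cite[\S5]{pat} in affine type. Our proof of it is modelled on Jacquet's reduction to rank one \cite{jac} and on Kashiwara's string property of Demazure crystals \cite{kas}. The plan of summing the $T_w$, the pairing of $w$ with $ww_a$, and the limit $\lv\to\infty$ all appear in \cite{pat}, which builds on \cite{bkp,cm}. The arguments about supports in Appendix \ref{app} go back to Macdonald \cite{mac} (see \cite[\S3]{mpw}).

What we have not found elsewhere is the proof of finiteness by a mass formula, the direct proof of step (2), the use of (\ref{rel}) to transport convergence from the $p$-adic sum, and the computation of $\G$ by inversion.

\section{Notations on Affine Root Systems and Groups}\label{sec-not}

\spoint Let $\K$ be a non-archimedean local field, with valuation ring $\O$, uniformizer $\pi$ and residue field $\kappa$ of size $q$. Put $t=q^{-1}$. For $r\in\K$ set $j(r)=\max(0,-\val r)$. Let $\bar r\in\mathbb P^1(\kappa)=\kappa\cup\{\infty\}$ be the reduction of $r$, so that $\bar r=\infty$ when $r\notin\O$.

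\tpoint{Roots and formal series} Let $R_o$ be an irreducible simply-laced root system of rank $\ell$, and let $R$ be its untwisted affinization. We write $\Pi$ for the simple roots, $R_+^\vee$ for the positive coroots, $Q^\vee\subset\Lv$ for the coroot and coweight lattices, $\Lv_+$ for the dominant coweights, and $\leq$ for the dominance order. The Weyl group $W$ has simple reflections $w_a$ and length function $\ell(\cdot)$. We write $w'>w$ if $\ell(w')>\ell(w)$. Fix $\rho$ and $\rv$ with $\la\rho,\av\ra=\la a,\rv\ra=1$ for $a\in\Pi$. Real coroots have multiplicity $1$. The positive imaginary coroots $j\cc$, $j\geq1$, have multiplicity $\ell$ and are fixed by $W$.

Let $\Q=\C[[e^{-\av}:a\in\Pi]]$, with maximal ideal $\mf n$. Call a family of elements of $\Q$ \emph{null} if, for each $N$, all but finitely many of its members lie in $\mf n^N$. A null family can be summed, in any order. Define units of $\Q$ by
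\[
\mf D=\prod_{\av\in R^\vee_+}(1-e^{-\av})^{m(\av)},\qquad
\mf D_q=\prod_{\av\in R^\vee_+}(1-te^{-\av})^{m(\av)},\qquad
\Delta=\mf D_q/\mf D.
\]
For $u\in W$, define an operator on the fraction field $\C(\Lv)$ of $\C[\Lv]$ by
\[
\sigma_u(f)=(-1)^{\ell(u)}e^{u\rv-\rv}\,u(f).
\]
Then $\sigma_u\sigma_{u'}=\sigma_{uu'}$ and $\sigma_u(gf)=u(g)\sigma_u(f)$. For $\lv\in\Lv_+$ we have $e^{-\lv}\sigma_u(e^{\lv})\in\mf n^{\ell(u)}$, and the Weyl--Kac formula \cite[Theorem 10.4]{kac} reads
\begin{equation}\label{wk}
\mf D\,\chi_{\lv}=\sum_{u\in W}\sigma_u(e^{\lv}).
\end{equation}

\tpoint{The group}\label{group} Let $\mathbf G$ be the affine Kac--Moody group attached to $R$ \cite{tits}. Put $G=\mathbf G(\K)$ and $K=\mathbf G(\O)$. Let $B$ be the Borel subgroup, $U$ and $U^-$ the positive and negative unipotent subgroups, and $U_b=x_b(\K)$ the root subgroup of a real root $b$. Set $U^-_\O=K\cap U^-$. A subscript $\kappa$ denotes the same groups over $\kappa$, and $\dot w$ is a lift of $w\in W$. We use the following standard facts (see \cite[\S\S2--3]{bkp} and \cite[\S\S2--3]{bgkp}).

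\begin{enumerate}
\item[(G1)] \emph{Iwasawa decomposition.} $G=\bigsqcup_{\mv\in\Lv}K\pi^{\mv}U$. Reduction $k\mapsto\bar k$ maps $K\cap B$ to $B_\kappa$ and $U_\O^-$ to $U^-_\kappa$.
\item[(G2)] \emph{Birkhoff decomposition.} $G_\kappa=\bigsqcup_{w\in W}U^-_\kappa\dot wB_\kappa$. Also $U^-\cap B=\{1\}$.
\item[(G3)] \emph{Iwahori factorization.} If $k\in K$ and $\bar k\in U^-_\kappa B_\kappa$, then $k\in U^-_\O(K\cap B)$.
\item[(G4)] \emph{Rank one subgroups.} For $a\in\Pi$, the maps $x_{\pm a}$ and $\av$ come from a homomorphism $\mathbf{SL}_2\to\mathbf G$ defined over $\Z$. We have $U=U_a\ltimes U^a$, where $U^a$ is normalized by $U_{-a}$ and the torus. The analogous decomposition of $U^-$ gives a homomorphism $U^-\to U_{-a}\cong\K$, written $n\mapsto n_a$, which maps $U^-_\O$ into $\O$.
\end{enumerate}

\section{Whittaker Sums}

\subsection*{Basic Definitions}\noindent

\spoint For each $a\in\Pi$ fix a character $\psi_a$ of $\K$ which is trivial on $\O$ but not on $\pi^{-1}\O$. Let $\psi(n)=\prod_a\psi_a(n_a)$ for $n\in U^-$. The Whittaker function of \cite[\S4]{pat} is left $K$-invariant, transforms by $\psi$ under $U^-$ on the right, and vanishes at $\pi^{\lv}$ unless $\lv$ is dominant. For $\lv\in\Lv_+$ it is defined by
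\begin{equation}\label{def}
\W(\pi^{\lv})=\sum_{\mv\in\Lv}q^{\la\rho,\mv\ra}e^{\mv}\sum\psi(n),
\end{equation}
where the inner sum runs over the cosets $K\pi^{\lv}n$, $n\in U^-$, contained in $K\pi^{\mv}U$. Corollary \ref{finite} will show that the inner sums are finite.

\spoint Let $X=K\backslash KU^-=U^-_\O\backslash U^-$. For $x=Kn\in X$, with $n\in U^-$, write $n=k\pi^{\mv}u$ as in (G1) and put
\[
\mv(x)=\mv,\qquad\Phi(x)=q^{\la\rho,\mv\ra}e^{\mv},\qquad
\psi_{\lv}(x)=\psi(\pi^{-\lv}n\pi^{\lv})=\prod_{a\in\Pi}\psi_a(\pi^{\la a,\lv\ra}n_a).
\]
For $Z\subset X$ and $\lv\in\Lv_+$ set
\[
F_{\lv}(Z)=e^{\lv}\sum_{x\in Z}\Phi(x)\psi_{\lv}(x),\qquad\text{and}\qquad\G=\sum_{x\in X}\Phi(x).
\]
The second expression is the \emph{Gindikin--Karpelevich sum}. The bijection $x\mapsto x\pi^{\lv}$ from $X$ to $K\backslash K\pi^{\lv}U^-$ turns (\ref{def}) into
\begin{equation}\label{WF}
\W(\pi^{\lv})=q^{\la\rho,\lv\ra}F_{\lv}(X).
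\end{equation}

The point $x$ determines $k$ up to $U^-_\O$ on the left and $K\cap B$ on the right. By (G1) and (G2) we get a partition
\[
X=\bigsqcup_{w\in W}X_w,\qquad X_w=\{x:\bar k\in U^-_\kappa\dot w^{-1}B_\kappa\}.
\]
If $Kn\in X_1$, then $n\in U^-_\O B\cap U^-=U^-_\O$ by (G3). So $X_1$ is the single point $K$, at which $\mv=0$.

\subsection*{Orbits of a Simple Root Subgroup}\noindent

\spoint\label{orbit} The group $U^-$ acts on $X$ on the right. Fix $a\in\Pi$ and put $s=w_a$.

\begin{nlem}
Let $Y\subset X$ be an orbit of $U_{-a}$. There exist $y\in Y$, $p\in\mathbb P^1(\kappa)$, and $w\in W$ with $sw>w$, having the following property. Put $\nv=\mv(y)$ and $y(r)=y\,x_{-a}(\pi^{\la a,\nv\ra}r)$ for $r\in\K$. Then
\[
\mv(y(r))=\nv-j(r)\av,\qquad
y(r)\in\begin{cases}X_{sw}&\text{if }\bar r=p,\\ X_w&\text{if }\bar r\neq p.\end{cases}
\]
\end{nlem}

\begin{proof}
The Iwasawa decomposition of $SL_2(\K)$ gives $U_a\subset K\pi^{\Z\av}U_{-a}$. By (G1) and (G4), every element of $G$ therefore lies in some $K\pi^{\nv}U^aU_{-a}$. So $Y$ contains a point $y=Kn$ with $n=k\pi^{\nv}u$ and $u\in U^a$. As $U_{-a}$ normalizes $U^a$,
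\begin{equation}\label{slide}
n\,x_{-a}(\pi^{\la a,\nv\ra}r)\in k\,x_{-a}(r)\,\pi^{\nv}U.
\end{equation}

Let $P=B_\kappa\cup B_\kappa\dot sB_\kappa$. The points of $P/B_\kappa$ are $z(c)=x_{-a}(c)B_\kappa$ for $c\in\kappa$, and $z(\infty)=\dot sB_\kappa$. For every $r\in\K$ we have
\[
x_{-a}(r)\in k_r\,\pi^{-j(r)\av}U_a\quad\text{for some $k_r\in K$ with }\bar k_rB_\kappa=z(\bar r).
\]
Indeed, for $r\in\O$ take $k_r=x_{-a}(r)$, and for $r\notin\O$ use
\[
\begin{pmatrix}1&0\\ r&1\end{pmatrix}=\begin{pmatrix}r^{-1}&-1\\ 1&0\end{pmatrix}\begin{pmatrix}r&1\\ 0&r^{-1}\end{pmatrix}.
\]
With (\ref{slide}), this gives the value of $\mv(y(r))$. It also shows that the part of $X$ containing $y(r)$ is given by the $U^-_\kappa$-orbit of $\bar k\,z(\bar r)$.

By (G2) we can write $\bar kP=n_0\dot w^{-1}P$ with $n_0\in U^-_\kappa$ and $sw>w$, that is, $w^{-1}a>0$. Then $\dot w^{-1}x_{-a}(c)\dot w\in U^-_\kappa$ for $c\in\kappa$. So $q$ of the $q+1$ points of $\bar kP/B_\kappa$ lie in $U^-_\kappa\dot w^{-1}B_\kappa$, and the remaining one lies in $U^-_\kappa\dot w^{-1}\dot sB_\kappa$. Define $p$ by letting the remaining point be $\bar k\,z(p)$.
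\end{proof}

The stabilizer $S=\{r:y(r)=y\}$ lies in $\O$, by the formula for $\mv(y(r))$. If $p\neq\infty$, it preserves the disc $\{\bar r=p\}$ and so lies in $\pi\O$. We have $Y\cong\K/S$, and we put $N_Y=[\O:S]\leq\infty$.

\subsection*{Finiteness}\noindent

\spoint\label{finite} For $Z\subset X$ let $\mass(Z)=\sum_{x\in Z}q^{2\la\rho,\mv(x)\ra}\in[0,\infty]$.

\begin{nprop}
For every $w\in W$ we have $\mass(X_w)=q^{-\ell(w)}$, and $\mv(x)\leq0$ for all $x\in X_w$. Moreover, every $N_Y$ is finite.
\end{nprop}

\begin{proof}
Take an orbit $Y$ as in Lemma \ref{orbit}, and put $M=N_Yq^{2\la\rho,\nv\ra}$. The points $y(r)$ with $r\in\O$ have total mass $M$. Those with $r\notin\O$ have total mass
\[
M\sum_{j\geq1}(q^j-q^{j-1})q^{-2j}=tM.
\]
If $p\neq\infty$, each of the $q$ discs $\{\bar r=c\}$, $c\in\kappa$, also has mass $tM$. For any $p$, therefore,
\[
\mass(Y\cap X_w)=M,\qquad\mass(Y\cap X_{sw})=tM.
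\]
When $sw>w$, the set $X_w\cup X_{sw}$ is a union of such orbits, so $\mass(X_{sw})=t\mass(X_w)$. Since $\mass(X_1)=1$, the mass formula follows by induction on length. In particular $M$ and $N_Y$ are finite.

The largest value $\nv$ of $\mv$ on $Y$ is attained in $X_w$, at any $r\in\O$ with $\bar r\neq p$. So $\mv\leq0$ follows by the same induction.
\end{proof}

\begin{ncor}
If $x\in X_w$, then $\ell(w)\leq-2\la\rho,\mv(x)\ra$. Every fiber of the map $\mv:X\to\Lv$ is finite.
\end{ncor}

\begin{proof}
The inequality says that $\mass(\{x\})\leq\mass(X_w)$. Hence a fiber meets only finitely many $X_w$, and so has finite mass. All its points have the same positive mass.
\end{proof}

Thus $(\Phi(x))_{x\in X}$ is a null family in $\Q$. The sums $\G$ and $e^{-\lv}F_{\lv}(Z)$ are well-defined elements of $\Q$.

\section{Recursion Formula}

\tpoint{Demazure--Lusztig operators}\label{DL} For a real root $b$ and a simple root $a$, put
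\[
\gamma(b)=\frac{1-te^{-\bv}}{1-e^{-\bv}},\qquad\Theta_a=\gamma(a)(1+\sigma_{w_a}),\qquad T_a=\Theta_a-1.
\]
The $T_a$ are the operators used in \cite{pat}. From $\gamma(a)+\gamma(-a)=1+t$ we get
\begin{equation}\label{quad}
\Theta_a^2=(1+t)\Theta_a.
\end{equation}
If $\xv\in\Lv$ and $m=\la a,\xv\ra$, then
\begin{equation}\label{theta}
\Theta_a(e^{\xv})=(1-te^{-\av})\,\frac{1-e^{-(m+1)\av}}{1-e^{-\av}}\,e^{\xv}.
\end{equation}
This is an element of $\C[\Lv]$ supported in $\xv+\Z\av$, and it is zero when $m=-1$.

\spoint\label{recur} We now sum the character along the orbits of Lemma \ref{orbit}.

\begin{nprop}
For $\lv\in\Lv_+$ and any reduced expression $w=w_{a_1}\cdots w_{a_k}$,
\[
F_{\lv}(X_w)=T_{a_1}\cdots T_{a_k}(e^{\lv}).
\]
\end{nprop}

\begin{proof}
We have $F_{\lv}(X_1)=e^{\lv}$. Let $s=w_a$ and $sw>w$, and suppose by induction that $F_{\lv}(X_w)\in\C[\Lv]$. It suffices to show that
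\begin{equation}\label{step}
F_{\lv}(X_w\cup X_{sw})=\Theta_aF_{\lv}(X_w).
\end{equation}

Take an orbit $Y\subset X_w\cup X_{sw}$ as in Lemma \ref{orbit}. Put $\xv=\lv+\nv$ and $m=\la a,\xv\ra$, so that $\psi_{\lv}(y(r))=\psi_{\lv}(y)\psi_a(\pi^mr)$. Give $\O$ volume $1$, and set
\[
I(E)=\int_Et^{j(r)}e^{\xv-j(r)\av}\psi_a(\pi^mr)\,dr,\qquad E_p=\{r\in\K:\bar r\neq p\}.
\]
The integrand and the set $E_p$ are invariant under $S$ and under an open subgroup of $\O$. So summing over $\K/S$ is the same as integrating and multiplying by $N_Y$. Hence $F_{\lv}(Y)$ and $F_{\lv}(Y\cap X_w)$ are $I(\K)$ and $I(E_p)$, multiplied by the same constant $N_Yq^{\la\rho,\nv\ra}\psi_{\lv}(y)$. We claim that
\begin{equation}\label{rk1}
I(\K)=\Theta_aI(E_p).
\end{equation}
Note that $E_p$ is either $\O$, or $\K$ with one coset of $\pi\O$ in $\O$ removed.

If $m\leq-2$, the integral over each coset of $\pi\O$ vanishes, so $I(\K)=I(E_p)=0$.

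If $m=-1$, the integral over each coset of $\O$ vanishes. So $I(\K)=0$, and $I(E_p)$ is a multiple of $e^{\xv}$, which $\Theta_a$ kills.

Let $m\geq0$. The integral of $\psi_a(\pi^mr)$ over $\{\val r=-j\}$ is $(1-t)q^j$ for $1\leq j\leq m$, is $-q^m$ for $j=m+1$, and is $0$ for larger $j$. By (\ref{theta}),
\[
I(\K)=e^{\xv}\Big(1+(1-t)\sum_{j=1}^me^{-j\av}-te^{-(m+1)\av}\Big)=\Theta_a(e^{\xv}).
\]
Thus $I(E_p)$ is either $e^{\xv}$ or $(\Theta_a-t)e^{\xv}$. Since $\Theta_a(\Theta_a-t)=\Theta_a$ by (\ref{quad}), we get (\ref{rk1}) in both cases.

Finally, $\Theta_a$ respects the cosets of $\Z\av$ in $\Lv$, so (\ref{step}) can be checked on one coset at a time. A coset contains only finitely many $\xv\leq\lv$ with $\la a,\xv\ra\geq-1$. By \S\ref{finite}, only finitely many orbits contribute to it. Adding (\ref{rk1}) over these orbits gives (\ref{step}).
\end{proof}

\section{Algebraic Identities}

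\spoint\label{matrix} For a reduced expression of $w$, multiplying out gives a finite sum
\begin{equation}\label{C}
T_w:=T_{a_1}\cdots T_{a_k}=\sum_{u\in W}C_{w,u}\,\sigma_u,
\end{equation}
in which each $C_{w,u}$ is a polynomial in the $\gamma(b)$. The maps $\lv\mapsto e^{u\lv}$ are distinct characters of the monoid $\Lv_+$, so they are linearly independent over $\C(\Lv)$. The $C_{w,u}$ are therefore determined by the values $T_w(e^{\lv})=F_{\lv}(X_w)$. In particular $T_w$ does not depend on the reduced expression.

For a real root $b>0$, both $\gamma(b)$ and $\gamma(-b)=(t-e^{-\bv})/(1-e^{-\bv})$ expand to units of $\Q$. In this way we regard $C=(C_{w,u})$ as a matrix over $\Q$, with finitely many non-zero entries in each row.

\spoint\label{columns} The next result replaces both Cherednik's lemma and the operator identity of \cite[\S6]{pat}.

\begin{nprop}
For each $u\in W$, the column $(C_{w,u})_{w\in W}$ is a null family with sum $\G$.
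\end{nprop}

\begin{proof}
First let $u=1$. Proposition \ref{recur} says that
\[
\sum_{x\in X_w}\Phi(x)\psi_{\lv}(x)=\sum_{u'}C_{w,u'}\,e^{-\lv}\sigma_{u'}(e^{\lv}).
\]
Take $\lv=N\lv_0$ with $\lv_0$ regular dominant, and let $N\to\infty$. On the right, the terms with $u'\neq1$ lie in $\mf n^N$. On the left, each $\psi_{\lv}(x)$ is eventually $1$. So $C_{w,1}=\sum_{x\in X_w}\Phi(x)$, and this is a null family with sum $\G$.

Now assume the result for $u$, and let $s=w_a$. Put $W'=\{w:ws>w\}$, so that $W=W'\sqcup W's$. For $w\in W'$,
\[
T_w+T_{ws}=T_w\Theta_a=\sum_{u'}C_{w,u'}\,\gamma(u'a)\,(\sigma_{u'}+\sigma_{u's}).
\]
Comparing the coefficients of $\sigma_u$ and of $\sigma_{us}$, we find
\begin{equation}\label{rel}
C_{w,u}+C_{ws,u}\;=\;\gamma(ua)\,C_{w,u}+\gamma(-ua)\,C_{w,us}\;=\;C_{w,us}+C_{ws,us}.
\end{equation}
As $\gamma(-ua)$ is a unit, the first equality shows that $(C_{w,us})_{w\in W'}$ is null. The second then shows that $(C_{ws,us})_{w\in W'}$ is null. Summing (\ref{rel}) over $W'$ shows that columns $u$ and $us$ have the same sum. The simple reflections generate $W$, so we are done.
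\end{proof}

Let $f=(f_u)_{u\in W}$ be a null family, and put $(Cf)_w=\sum_uC_{w,u}f_u$. By the Proposition, the double family $(C_{w,u}f_u)_{w,u}$ is null. Hence $Cf$ is null, and
\begin{equation}\label{key}
\sum_{w\in W}(Cf)_w=\G\sum_{u\in W}f_u.
\end{equation}

\section{Proof of Main Theorem}

\spoint\label{main} We can now evaluate the Whittaker function.

\begin{nthm}
For every $\lv\in\Lv_+$,
\begin{equation}\label{final}
\W(\pi^{\lv})=q^{\la\rho,\lv\ra}\,\G\,\mf D\,\chi_{\lv}=q^{\la\rho,\lv\ra}\,\mf m\,\mf D_q\,\chi_{\lv}.
\end{equation}
\end{nthm}

\begin{proof}
Take $f_u=e^{-\lv}\sigma_u(e^{\lv})$. By Proposition \ref{recur}, $(Cf)_w=e^{-\lv}F_{\lv}(X_w)$. So (\ref{key}) and (\ref{wk}) give
\begin{equation}\label{FG}
F_{\lv}(X)=\G\sum_{u\in W}\sigma_u(e^{\lv})=\G\,\mf D\,\chi_{\lv}.
\end{equation}
By (\ref{WF}), this is the first equality. The second is the Gindikin--Karpelevich formula $\G=\mf m\,\Delta$, which is proved in Appendix \ref{app}.
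\end{proof}

The statement in \cite[\S7]{pat} adds that, if $q$ is replaced by an indeterminate $v$, then $\mf m\,\mf D_q\,\chi_{\lv}$ has coefficients in $\C[v^{-1}]$ and support bounded above. This holds because $\mf m$, $\mf D_q$ and $e^{-\lv}\chi_{\lv}$ then all lie in the ring $\C[v^{-1}][[e^{-\av}:a\in\Pi]]$.

\appendix
\section{The Gindikin--Karpelevich Formula}\label{app}

We prove that $\G=\mf m\,\Delta$, a result of \cite{bfk,bgkp}. The \emph{constant term} $\ct:\Q\to\C[[e^{-\cc}]]$ keeps the monomials $e^{-j\cc}$ and discards all others. It is continuous and $\C[[e^{-\cc}]]$-linear.

\tpoint{Step 1: Invariance}\label{inv}

\begin{nlem}
The ratio $\G/\Delta$ lies in $\C[[e^{-\cc}]]$.
\end{nlem}

\begin{proof}
Let $s=w_a$. Let $\Q^s$ consist of the series in $\Q$ whose coefficients, extended by zero to $Q^\vee$, are $s$-invariant. This is a closed subring of $\Q$. By the geometric series, it contains the inverse of each of its elements in $1+\mf n$.

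By (\ref{FG}) and (\ref{step}) with $\lv=0$,
\[
\G\,\mf D=\sum_{w:\,sw>w}\Theta_aF_0(X_w).
\]
For $g\in\C[\Lv]$, the Laurent polynomial
\[
\frac{\Theta_a(g)}{1-te^{-\av}}=\frac{g}{1-e^{-\av}}+s\Big(\frac{g}{1-e^{-\av}}\Big)
\]
is $s$-invariant. So $\G\mf D/(1-te^{-\av})\in\Q^s$. Also $\mf D_q/(1-te^{-\av})\in\Q^s$, since $s$ permutes $R_+^\vee\setminus\{\av\}$ and preserves multiplicities. Their quotient $\G/\Delta$ therefore lies in $\Q^s$ for every $s$.

Thus the support of $\G/\Delta$ is a union of $W$-orbits in $\{\mv\leq0\}$. An element $\mv$ of greatest height in such an orbit is dominant. The null root is a combination of all the simple roots with positive coefficients, and it vanishes on $Q^\vee$. So $\la a,\mv\ra=0$ for all $a\in\Pi$, and the orbit is a single multiple of $\cc$.
\end{proof}

\tpoint{Step 2: Inverting the matrix $C$}\label{ct}

\begin{nlem}
We have $\ct(\G^{-1})=1$.
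\end{nlem}

\begin{proof}
Let $S_u$ be the set of roots $b>0$ with $u^{-1}b<0$. We claim that there are finite expansions
\[
\sigma_u=\sum_wC'_{u,w}T_w,\qquad C'_{u,w}\in\C[\gamma(b)^{-1}:b\in S_u],\qquad C'_{u,w}\equiv\delta_{u,w}\pmod{\mf n}.
\]
This is clear for $u=1$. If $s=w_a$ and $us>u$, then $S_{us}=S_u\cup\{ua\}$, $\gamma(ua)\equiv1\pmod{\mf n}$, and
\[
\sigma_{us}=\gamma(ua)^{-1}\sigma_u\Theta_a-\sigma_u.
\]
Here $T_w\Theta_a$ equals $T_w+T_{ws}$ if $ws>w$, and by (\ref{quad}) it equals $t(T_w+T_{ws})$ otherwise. The claim follows by induction on $\ell(u)$.

Substituting (\ref{C}) gives $C'C=1$, and hence $C\equiv1\pmod{\mf n}$. Let $\delta=(\delta_{u,1})_{u\in W}$. By \S\ref{columns}, each $(1-C)^k\delta$ is a null family, and its entries lie in $\mf n^k$. So $f=\sum_{k\geq0}(1-C)^k\delta$ is a null family with $Cf=\delta$. Applying $C'$ gives $f_u=C'_{u,1}$, and (\ref{key}) becomes
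\[
\G^{-1}=\sum_{u\in W}C'_{u,1}.
\]
Any monomial $e^{\mv}$ occurring in $C'_{u,1}$ has $\mv\leq0$ and $u^{-1}\mv\geq0$. If $\mv$ is a multiple of $\cc$, it is fixed by $u$, so $\mv=0$. Hence $\ct(C'_{u,1})=\delta_{u,1}$.
\end{proof}

\tpoint{Step 3: The product formula}\label{prod} Lemmas \ref{inv} and \ref{ct} give
\begin{equation}\label{mct}
\G/\Delta=(\G/\Delta)\ct(\G^{-1})=\ct(\Delta^{-1}).
\end{equation}
The right side depends only on $t$ and the root system. Write $h(\beta)$ for the height of a positive root $\beta$ of $R_o$. Macdonald's constant term identity, proved by Cherednik \cite{cher}, states in the form given in \cite{mac} and \cite[\S4]{mpw} that
\[
\ct\Big(\prod_{b>0\text{ real}}\gamma(b)^{-1}\Big)
=\prod_{j\geq1}\prod_{\beta\in R_{o,+}}\frac{(1-t^{h(\beta)}e^{-j\cc})^2}{(1-t^{h(\beta)-1}e^{-j\cc})(1-t^{h(\beta)+1}e^{-j\cc})}.
\]
Put $g_j(h)=(1-t^he^{-j\cc})/(1-t^{h+1}e^{-j\cc})$. The factor indexed by $(j,\beta)$ is $g_j(h(\beta))/g_j(h(\beta)-1)$. The number of positive roots of height $h$ is the number of exponents $m_i\geq h$ \cite{kos}. So the product over $\beta$ telescopes to $g_j(0)^{-\ell}\prod_ig_j(m_i)$. The imaginary coroots contribute the factor $\prod_jg_j(0)^\ell$ to $\Delta^{-1}$. Therefore
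\[
\G/\Delta=\prod_{j\geq1}\prod_{i=1}^\ell g_j(m_i)=\mf m,
\]
which completes the proof of Theorem \ref{main}.

As a check on (\ref{m}), let $R_o$ be of type $A_1$, so that $\cc$ is the sum of the two simple coroots. The coefficient of $e^{-\cc}$ in $\Delta^{-1}$ is $(t-1)^2+(t-1)=t^2-t$. This agrees with (\ref{m}), whereas the reciprocal product would give $t-t^2$.

\end{document}
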